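\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\theoremstyle{remark}
\newtheorem{Eg}[subsubsection]{Example}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zpbr}{\breve{\mathbb{Z}}_p}
\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\oee}{\mathcal{O}_E}
\newcommand{\ovmu}{\overline{\mu}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\igm}{\operatorname{Ig}_{\mathrm{M}}}
\newcommand{\igmf}{\mathfrak{Ig}_{\mathrm{M}}}
\newcommand{\pdr}{\mathcal{P}_{\mathrm{dR}}}
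\newcommand{\gdr}{\mathcal{G}_{\mathrm{dR}}}
\newcommand{\ucris}{\mathcal{U}_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\title[Integrating $p$-adic Maass--Shimura operators]{Integrating $p$-adic Maass--Shimura operators by Artin--Hasse exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham, van Hoften and Howe proved that the rank one Maass--Shimura operators on a $\mu$-ordinary Mantovan Igusa variety of Hodge type integrate to an action of a $p$-divisible formal group. We give a short proof of their theorem in the same generality. We define the action as the exponential of the operators, and show that it has no denominators by a version of Dwork's lemma for Dieudonn\'e crystals. The group law and its symmetries are then read off from the action.
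\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
On $p$-adic modular forms, the Maass--Shimura operator becomes the derivation $\theta=q\frac{d}{dq}$. Howe \cite{Howe} showed that $\theta$ is the derivative of an action of $\widehat{\mathbb{G}}_m$ on the Igusa tower. After inverting $p$, such an action can be recovered from its derivative. In a suitable coordinate $t$ on $\widehat{\mathbb{G}}_m$ it must be
\[
\exp\Big(\Big(t+\frac{t^p}{p}+\frac{t^{p^2}}{p^2}+\cdots\Big)\theta\Big),
\]
the substitution that multiplies $q$ by the Artin--Hasse series. The action exists because this series has $p$-integral coefficients. \smallskip

Graham, van Hoften and Howe \cite[Theorem A]{GHH} extended Howe's theorem to Shimura varieties of Hodge type. They use it to interpolate Maass--Shimura operators $p$-adically, going beyond the results of \cite{EFMV} and \cite{EM} for unitary groups. They build the action out of quasi-isogenies and then compute its derivative. In this paper we start from the derivative, as in the example above. This leaves only an integrality statement to prove, and we prove it by an induction on powers of $t$ that needs neither $q$-expansions nor Serre--Tate coordinates.

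\subsection{Main result}\label{sub:Main}
Let $(\mathsf{G},\mathsf{X})$ be a Shimura datum of Hodge type, let $p$ be an odd prime, and let $\mc{G}$ be a reductive model of $\mathsf{G}_{\qp}$ over $\zp$. Let $E$ be the completion of the reflex field at a place above $p$. It is unramified over $\qp$, and we write $k$ for its residue field and $\sigma$ for its Frobenius. Let $\scrs$ be the canonical integral model over $\oee$ of level $K^p\mc{G}(\zp)$, with $K^p$ neat. Let $\mu$ be a dominant Hodge cocharacter and $\ovmu$ its Galois average. With the notation of \S\ref{sub:Notation}, put
\[
\mc{M}=\mc{M}_{\ovmu},\qquad \mc{U}=\mc{U}_{\ovmu},\qquad \mc{N}=\mc{M}_\mu\cap\mc{U}_{\oee}.
\]

\subsubsection{}
The Mantovan Igusa formal scheme $\igmf$ is a pro-\'etale $\mc{M}(\zp)$-torsor over the formal $\mu$-ordinary locus of $\scrs$. The algebraic Maass--Shimura operators extend to an action of $(\Sym\mf{u}_\mu)^{\mc{N}}$ on $\mc{O}(\igmf)$, which we construct in \S\ref{sub:Extension}. In particular, each $w\in\mf{u}_\mu^{\mc{N}}$ gives a vector field $\theta_w$ on $\igmf$.

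\subsubsection{}\label{sss:Log}
Let $\mf{z}$ be the center of $\mf{u}=\Lie\mc{U}$. By Lemma \ref{Lem:Basis}, the module $\mf{z}_{\oee}$ has a basis $\Sigma$ of $\mu$-eigenvectors that is permuted by $\sigma$, and the subset $\Sigma_1$ of vectors of weight one is a basis of $\mf{u}_\mu^{\mc{N}}$. For $e\in\Sigma_1$, let $r(e)\geq1$ be minimal such that $e'=\sigma^{r(e)}(e)$ lies in $\Sigma_1$. Take variables $t=(t_e)_{e\in\Sigma_1}$ and define
\begin{equation}\label{Eq:Log}
\pi(t)_{e'}=t_e^{p^{r(e)}},\qquad \ell(t)=t+\frac{\pi(t)}{p}+\frac{\pi(\pi(t))}{p^2}+\cdots.
\end{equation}
We use $\Sigma_1$ to regard $\ell(t)$ as an element of $\mf{u}_\mu^{\mc{N}}\otimes E[[t]]$.

\begin{mainThm}[Theorem \ref{Thm:Action}; {\cite[Theorem A]{GHH}}]\label{Thm:Intro}
The series $\ell$ is the logarithm of a $p$-divisible formal group $\mc{H}$ over $\Spf\oee$ with $\Lie\mc{H}=\mf{u}_\mu^{\mc{N}}$. The adjoint action of $\mc{M}(\zp)$ on this Lie algebra comes from an action on $\mc{H}$. The operator $\exp(\theta_{\ell(t)})$ defines an $\mc{M}(\zp)$-semilinear action of $\mc{H}$ on $\igmf$, whose derivative is the Maass--Shimura action $w\mapsto\theta_w$.
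\end{mainThm}

We check in \S\ref{sub:Comparison} that the operators, the group and the action are those of \cite{GHH}.

\begin{Eg}
If $E=\qp$, then $\mc{N}$ is trivial and $\pi(t)_e=t_e^p$, so the Artin--Hasse series identifies $\mc{H}$ with $\mf{u}_\mu\otimes\widehat{\mathbb{G}}_m$. In general $\mc{H}$ has one factor for each $\sigma$-orbit in $\Sigma$. An orbit of length $r$ that meets $\Sigma_1$ once contributes the Lubin--Tate group with logarithm $\sum_i t^{p^{ri}}/p^i$.
\end{Eg}

\begin{Rem}
The proof in \cite{GHH} passes through the perfect Igusa variety of \cite{CS} and \cite{HK}. It uses the action of quasi-isogenies on that space, Rapoport--Zink spaces of Hodge type and the product formula, the description in \cite{DvH} of the perfect Igusa variety as a torsor under a nonreduced group scheme, and the Dieudonn\'e theory of \cite{SW} over semiperfect rings. The derivative is then computed on an fpqc cover, after a reduction to the Siegel case. We need none of these steps. Our inputs are the basic properties of the Dieudonn\'e crystal, of $\scrs$ and of Mantovan's tower, listed in \S\S\ref{sss:Dieudonne}, \ref{sss:Kisin} and \ref{sss:Mantovan}.

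The construction in \cite{GHH} also gives a moduli interpretation of the action, which is used there to compare it with Hecke operators. We do not reprove that comparison, or the extension to nearly overconvergent forms.
\end{Rem}

\begin{Rem}
In some PEL cases, formal group actions on Igusa towers have been constructed from Baer sums, see \cite{LZZ} and \cite{Fiore}. Group structures on the formal neighborhood of a $\mu$-ordinary point are studied in \cite{Moonen}, \cite{SZ} and \cite{MY}. We do not use these results.
\end{Rem}

\subsection{Sketch of proof}
Over $\igmf$, the Dieudonn\'e crystal $D$ of the universal $p$-divisible group has structure group $\mc{U}$. Thus $\mf{z}$ acts on $D$ by horizontal endomorphisms, compatibly with Frobenius. For $e\in\Sigma_1$, let $e_i$ be the endomorphism given by the $i$-th Frobenius iterate of $e$. There is a Maass--Shimura vector field $\theta_i$ such that $\nabla_{\theta_i}+e_i$ preserves the Hodge filtration. We show simultaneously that
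\[
f=\exp\Big(\sum_{i\ge0} t^{p^i}\theta_i\Big)\qquad\text{and}\qquad c=\exp\Big(\sum_{i\ge0} t^{p^i}(\nabla_{\theta_i}+e_i)\Big)
\]
are integral. Suppose this is known modulo $t^n$, and replace $f$ by an integral homomorphism that agrees with it to this order. Since Frobenius sends $t^n$ to $t^{pn}$, the corresponding replacement for $c$ is integral modulo $t^{n+1}$. The error in $f$ is a vector field, which measures the failure of this replacement to preserve the Hodge filtration. It is integral because the Kodaira--Spencer map is injective modulo $p$.

\begin{Rem}
The idea of this induction is taken from Faltings's proof of the versality of his explicit deformation \cite[\S7]{Faltings}. The use of Frobenius to prove integrality goes back to Dwork, and is applied to ordinary crystals by Deligne and Illusie in \cite{Deligne}. Logarithms such as \eqref{Eq:Log} belong to the theory of Honda \cite{Honda} and Hazewinkel \cite{Hazewinkel}. The role of $\mf{z}$, and the definition of the operators through the torsors $\pdr$ and $\mc{Q}$ below, are due to \cite{GHH}. What we add is the integrality criterion of Proposition \ref{Prop:Dwork} and the deduction of Theorem \ref{Thm:Intro} from it.
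\end{Rem}

\subsection{Outline}
In \S\ref{Sec:Prelim} we prove the integrality criterion, which concerns an arbitrary $p$-divisible group. In \S\ref{Sec:Igusa} we recall the Igusa tower and construct the operators $\theta_w$. In \S\ref{Sec:Operators} we prove Theorem \ref{Thm:Intro} and compare with \cite{GHH}.

\subsection{Notation and conventions}\label{sub:Notation}
A fractional cocharacter $\lambda$ of $\mc{G}$ determines a parabolic subgroup $\mc{P}_\lambda=\mc{U}_\lambda\rtimes\mc{M}_\lambda$. Here $\mc{M}_\lambda$ is the centralizer of $\lambda$, and $\lambda$ has positive weights on $\Lie\mc{U}_\lambda$. Lie algebras are denoted by the corresponding gothic letters.

We fix a maximal torus and a Borel subgroup of $\mc{G}$ over $\zp$, and take $\mu$ to be the dominant representative of the class of Hodge cocharacters. It is defined over $\oee$. Making such a choice amounts to asking that $\mu$ factor through a maximal torus defined over $\zp$ and that $\mc{P}_{\ovmu}\subset\mc{P}_\mu$, as in \cite{GHH}.

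For a $p$-torsion free $\oee$-module $V$ we put $V_E=V[\frac1p]$. Elements of $V_E[[t]]$ may have unbounded denominators. A map with values in $V_E[[t]]$ is \emph{integral} if it takes values in $V[[t]]$, and \emph{integral modulo $t^n$} if it takes values in $V[[t]]+t^nV_E[[t]]$.

\section{Preliminaries}\label{Sec:Prelim}
In \S\ref{sub:Crystals} we recall what we need about Dieudonn\'e crystals. In \S\ref{sub:Dwork} we prove the integrality criterion.

\subsection{Preliminaries on \texorpdfstring{$p$}{p}-divisible groups}\label{sub:Crystals}

\subsubsection{}\label{sss:Dieudonne}
We use the covariant Dieudonn\'e crystal, dual to the crystal of \cite{BBM}; see also \cite[\S2]{deJong}. It is an exact functor that commutes with base change. Let $A$ be a $p$-adically complete, $p$-torsion free $\oee$-algebra with a Frobenius lift $\phi$. For a $p$-divisible group $Y$ over $A$, the value on $A$ of the crystal of $Y_{A/p}$ is a finite projective module $D=D(Y)$. It has a direct summand $\Fil$, the Hodge filtration, with quotient $\Lie Y$. There is a $\phi$-semilinear Frobenius $\varphi$ on $D_E$, normalized to be $\phi$ for $\qp/\zp$ and $\phi/p$ for $\mu_{p^\infty}$. We will use that
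\begin{equation}\label{Eq:Divisible}
\varphi(\Fil+pD)\text{ is contained in $D$ and generates it.}
\end{equation}
Indeed, the Verschiebung $D\to\phi^*D$ is inverse to the linearization of $\varphi$, and its image is $\phi^*\Fil+p\,\phi^*D$, see \cite[\S4.3]{BBM}.

\subsubsection{}\label{sss:Small}
Call an $\oee$-algebra $R$ \emph{small} if it is $p$-adically complete and $p$-torsion free, and contains a finite tuple $x=(x_j)$ such that each $R/p^n$ is a filtered colimit of \'etale $(\oee/p^n)[x]$-algebras. By the lifting property of \'etale maps, the module $T$ of $\oee$-linear derivations of $R$ is free on the $\partial_j=\partial/\partial x_j$, and $R$ has a Frobenius lift $\phi$ extending $\sigma$. For the same reason, every $\oee$-algebra map $R\to R[t]/t^n$ lifts to $R[[t]]$. We extend $\phi$ to $R_E[[t]]$ by $\phi(t)=t^p$.

Let $\mathscr{D}=\bigoplus_I R_E\,\partial^I\subset\End_E(R_E)$ be the ring of differential operators. An $\oee$-algebra map $h\colon R\to R[[t]]$ that is the identity modulo $t$ is an element of $\mathscr{D}[[t]]$, by Taylor's formula
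\[
h=\sum_I\frac{(h(x)-x)^I}{I!}\,\partial^I .
\]
To verify the formula, note that both sides are ring homomorphisms. The leading coefficient of their difference is then an element of $T_E$ that kills every $x_j$.

\subsubsection{}
Let $Y$ be a $p$-divisible group over a small algebra $R$. The crystal gives an integrable connection $\nabla$ on $D=D(Y)$, and hence a Kodaira--Spencer map
\[
\kappa\colon T\to\Hom_R(\Fil,D/\Fil),\qquad \kappa(\xi)(y)=\nabla_\xi y \bmod \Fil.
\]
Since $\nabla$ is integrable, $\xi\mapsto\nabla_\xi$ extends to a ring homomorphism $P\mapsto\nabla_P$ from $\mathscr{D}[[t]]$ to $\End_E(D_E)[[t]]$. We extend $\varphi$ to $D_E[[t]]$ by $\varphi(\sum y_it^i)=\sum\varphi(y_i)t^{pi}$.

\begin{Lem}\label{Lem:Transport}
Let $h\colon R\to R[[t]]$ be an $\oee$-algebra map that is the identity modulo $t$. Then $\nabla_h\colon D\to D_E[[t]]$ extends to an $R[[t]]$-linear map $h^*D=D(h^*Y)\to D_E[[t]]$ that commutes with $\varphi$.
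\end{Lem}
\begin{proof}
It is enough to work modulo $t^n$. The ring $B=\bigoplus_{i<n}R\,t^i/i!\subset R_E[t]/t^n$ is a $p$-adically complete divided power thickening of $R/p$. It is stable under $\phi$, and $B_E=R_E[t]/t^n$. Both $(h^*Y)_B$ and $Y_B$ lift $Y_{R/p}$. Therefore $D((h^*Y)_B)$ and $D(Y_B)$ are both identified, together with their Frobenius maps, with the value on $B$ of the crystal of $Y_{R/p}$. The resulting isomorphism is given by the Taylor series $\sum_I\frac{(h(x)-x)^I}{I!}\nabla_{\partial^I}$ of the connection, which is $\nabla_h$.
\end{proof}

\subsection{An integrality criterion}\label{sub:Dwork}

\begin{Prop}\label{Prop:Dwork}
Let $Y$ be a $p$-divisible group over a small algebra $R$, and assume that $\kappa$ is injective modulo $p$. Let $e_0,e_1,\ldots$ be commuting horizontal $R$-linear endomorphisms of $D_E$, and let $\theta_0,\theta_1,\ldots\in T_E$. Suppose that
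\begin{enumerate}
\item $e_0(D)\subset D$ and $e_0^2=0$;
\item $\varphi\circ e_i=e_{i+1}\circ\varphi$ for all $i$;
\item $\nabla_{\theta_i}+e_i$ preserves $\Fil_E$ for all $i$.
\end{enumerate}
Then the ring homomorphism $f=\exp\big(\sum_{i\geq0}t^{p^i}\theta_i\big)\colon R\to R_E[[t]]$ is integral.
\end{Prop}
\begin{proof}
Put $g=\exp(\sum_it^{p^i}e_i)$. By (1) and (2), we have
\begin{equation}\label{Eq:Functional}
g\circ\varphi=(1+te_0)\circ\varphi\circ g
\end{equation}
on $D_E[[t]]$. For $P\in\mathscr{D}[[t]]$, let $c_P=g\circ\nabla_P\colon D\to D_E[[t]]$. The $e_i$ are horizontal, so
\[
c_f=\exp\Big(\sum_{i\ge0}t^{p^i}(\nabla_{\theta_i}+e_i)\Big).
\]
It follows from (3) that $c_f(\Fil)\subset\Fil_E[[t]]$.

We show by induction on $n$ that $f$ and $c_f$ are integral modulo $t^n$. Both are the identity modulo $t$. Assume the claim for some $n\geq1$, and choose an $\oee$-algebra map $h\colon R\to R[[t]]$ congruent to $f$ modulo $t^n$. Since $f$ and $h$ are ring homomorphisms, there is a derivation $\xi\in T_E$ such that
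\begin{equation}\label{Eq:Error}
f\equiv h+t^n\xi,\qquad c_f\equiv c_h+t^n\nabla_\xi\pmod{t^{n+1}}.
\end{equation}

\textbf{Step 1: $c_h$ is integral modulo $t^{n+1}$.} Extend $c_h$ linearly to $h^*D$, and let $y\in h^*\Fil+p\,h^*D$. Modulo $t^n$, the map $c_h$ is integral and respects the Hodge filtrations, because $c_f$ does. Hence
\[
c_h(y)\in(\Fil+pD)[t]+t^nD_E[[t]].
\]
Lemma \ref{Lem:Transport}, \eqref{Eq:Functional} and \eqref{Eq:Divisible} now give
\[
c_h(\varphi y)=(1+te_0)\,\varphi(c_h(y))\in D[[t]]+t^{pn}D_E[[t]].
\]
The elements $\varphi y$ generate $h^*D$, by \eqref{Eq:Divisible} for $h^*Y$. As $pn\geq n+1$, this proves Step~1.

\textbf{Step 2: $\xi$ lies in $T$.} Evaluate the second congruence of \eqref{Eq:Error} on $y\in\Fil$ and take the coefficient of $t^n$. The coefficient of $c_f(y)$ lies in $\Fil_E$, and that of $c_h(y)$ lies in $D$ by Step 1. So $\kappa(\xi)$ maps $\Fil$ into $D/\Fil$. Since $\kappa$ is injective modulo $p$, we get $\xi\in T$.

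By the two steps and \eqref{Eq:Error}, both $f$ and $c_f$ are integral modulo $t^{n+1}$.
\end{proof}

\section{Shimura varieties and Igusa varieties}\label{Sec:Igusa}
This section sets up the objects in the statement of Theorem \ref{Thm:Intro}. We define the algebraic Maass--Shimura operators in \S\ref{sub:Models}, recall the Igusa tower in \S\ref{sub:Igusa}, and extend the operators to it in \S\ref{sub:Extension}.

\subsection{Integral models and algebraic Maass--Shimura operators}\label{sub:Models}

\subsubsection{}\label{sss:Kisin}
A suitable Hodge embedding realizes $\mc{G}\subset\GL(\Lambda)$ as the stabilizer of a family of tensors $(s_\alpha)$ on a $\zp$-lattice $\Lambda$. It also gives an abelian scheme over $\scrs$, with $p$-divisible group $Y$ and de Rham homology $(D,\Fil,\nabla)$. After $p$-adic completion, the latter is $D(Y)$ with its Hodge filtration and crystalline connection. Let $\Lambda_{\oee}=\Lambda_0\oplus\Lambda_1$ be the weight decomposition for $\mu$, so that $\mc{P}_{\mu^{-1}}$ is the stabilizer of $\Lambda_0$. We use the following facts from \cite[\S\S1.5, 2.3]{Kisin}; see also \cite[\S2.2]{Hamacher} and \cite[\S4.5]{Lovering}.
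\begin{enumerate}
\item The bundle $D$ carries horizontal tensors $s_{\alpha,\mathrm{dR}}$, which define Frobenius invariant tensors of the Dieudonn\'e crystal.
\item The frames $\beta\colon D\xrightarrow{\sim}\Lambda\otimes\mc{O}$ taking $s_{\alpha,\mathrm{dR}}$ to $s_\alpha$ form a $\mc{G}$-torsor $\gdr$ over $\scrs$. Those that also take $\Fil$ to $\Lambda_0\otimes\mc{O}$ form a $\mc{P}_{\mu^{-1}}$-torsor $\pdr$.
\item The scheme $\scrs$ is smooth of relative dimension $\rk\mf{u}_\mu$. Its completion at a point $z\in\scrs(\fpbar)$ is a closed formal subscheme of the deformation space of $Y_z$.
\end{enumerate}
By Grothendieck--Messing theory, the tangent map of the embedding in (3) is the fiber of $\kappa$ at $z$. So $\kappa$ is injective on these fibers, and in particular it is injective modulo $p$.

\subsubsection{}\label{sss:Omega}
We now pass to $p$-adic completions. In the universal frame $\beta$ over $\pdr$, write
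\begin{equation}\label{Eq:Omega}
\beta\circ\nabla\circ\beta^{-1}=\mathrm{d}-\omega .
\end{equation}
Since the tensors are horizontal, $\omega$ is a map $T_{\pdr}\to\mf{g}\otimes\mc{O}_{\pdr}$. It is $\mc{P}_{\mu^{-1}}$-equivariant, and it is the identity on the vertical tangent bundle $\mf{p}_{\mu^{-1}}\otimes\mc{O}_{\pdr}$. The induced map from the pullback of $T_{\scrs}$ to
\[
(\mf{g}/\mf{p}_{\mu^{-1}})\otimes\mc{O}_{\pdr}\subset\Hom(\Lambda_0,\Lambda_1)\otimes\mc{O}_{\pdr}
\]
is $-\kappa$. It is fiberwise injective, and the ranks agree. Thus $\omega$ is an isomorphism.

The \emph{algebraic Maass--Shimura operators} are generated by the vector fields $\partial_w=\omega^{-1}(w)$ for $w\in\mf{u}_\mu$. The integrability of $\nabla$ gives $\omega([\partial_w,\partial_{w'}])=-[w,w']$. These vector fields therefore commute, because $\mf{u}_\mu$ is abelian.

\subsection{The \texorpdfstring{$\mu$}{mu}-ordinary Igusa variety}\label{sub:Igusa}

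\subsubsection{}\label{sss:Roots}
Each $\sigma^i(\mu)$ is dominant and minuscule, so it pairs with a positive root to give $0$ or $1$. A positive root occurs in $\mc{U}$ exactly when one of these pairings is $1$. Over $\oee$, it follows that
\begin{equation}\label{Eq:Groups}
\mc{M}\subset\mc{M}_\mu,\qquad\mc{U}=\mc{U}_\mu\rtimes\mc{N},\qquad\mc{U}\cap\mc{P}_{\mu^{-1}}=\mc{N}.
\end{equation}

\subsubsection{}\label{sss:Mantovan}
Let $\mathbb{X}$ be the $p$-divisible group over $k$ whose Dieudonn\'e module is $\Lambda_{\oee}$ with Frobenius $\varphi_\Lambda=\sigma\circ\mu(p)^{-1}$.\footnote{In \cite{GHH} the two factors are written in the other order. The isocrystals are isomorphic; our order is the one for which the Hodge filtration is $\Lambda_0\otimes k$.} Its decomposition into isoclinic parts is given by the $\ovmu$-grading of $\Lambda$. We use the following facts.
\begin{enumerate}
\item The $\mu$-ordinary locus is a dense open subscheme of $\scrs_k$. Its $\fpbar$-points are those $z$ for which there is a tensor-preserving isomorphism $\rho\colon Y_z\xrightarrow{\sim}\mathbb{X}_{\fpbar}$. See \cite{Wortmann}, and also \cite{KMPS} for the density.
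\item Over this locus $Y$ has a slope filtration. The Mantovan Igusa variety $\igm$ is a pro-(finite \'etale) $\mc{M}(\zp)$-torsor over the locus, with a universal isomorphism $\iota\colon\gr Y\xrightarrow{\sim}\mathbb{X}$. An element $m\in\mc{M}(\zp)$ acts by $\iota\mapsto m\circ\iota$. The $\fpbar$-points of $\igm$ are the pairs $(z,\gr\rho)$ with $\rho$ as in (1). See \cite{Mantovan}, \cite[\S4]{Hamacher} and \cite[\S5.4.1]{DvH}. The tower is defined over $k$ because $\mathbb{X}$ and its tensors are.
\end{enumerate}
By definition, $\igmf$ is the unique pro-(finite \'etale) lift of $\igm$ to the formal $\mu$-ordinary locus. By a \emph{chart} we mean the preimage $\Spf R\subset\igmf$ of a nonempty affine open that has \'etale coordinates. Charts are stable under $\mc{M}(\zp)$, and $R$ is small. The closed points of $\Spec R$ all come from $\fpbar$-points, and these are dense in the reduced scheme $\Spec R/p$.

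\subsubsection{}
The slope filtration induces a filtration of $D$ over $\igmf$ by subbundles that are stable under $\nabla$ and, after inverting $p$, under $\varphi$. The map $D(\iota)$ identifies $\gr D$ with $\Lambda\otimes\mc{O}$, equipped with the trivial connection and the Frobenius $\varphi_\Lambda\otimes\phi$. Call a frame $\beta\colon D\xrightarrow{\sim}\Lambda\otimes\mc{O}$ \emph{adapted} if it respects the slope filtrations and $\gr\beta=D(\iota)$. Let $\ucris$ and $\mc{Q}$ be the spaces of adapted frames in the pullbacks of $\gdr$ and $\pdr$ to $\igmf$.

\begin{Lem}\label{Lem:Torsor}
The map $\mc{Q}\to\igmf$ is an $\mc{N}$-torsor, and it has a section over every chart.
\end{Lem}
\begin{proof}
We work over $\Spec R$ for a chart $\Spf R$. Let $\mc{P}'=\mc{U}'\rtimes\mc{M}'$ be the parabolic subgroup of $\GL(\Lambda)$ defined by $\ovmu$; it is the stabilizer of the slope filtration. The map $\mc{U}\backslash\mc{G}\to\mc{U}'\backslash\GL(\Lambda)$ is a closed immersion, since $\mc{P}_{\ovmu}\backslash\mc{G}\to\mc{P}'\backslash\GL(\Lambda)$ and $\mc{M}\to\mc{M}'$ are. So $\mc{U}\backslash\gdr$ is closed in $\mc{U}'\backslash\Isom(D,\Lambda_R)$. The adapted frames define a section of the latter, and we claim that it lies in the former.

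Taylor expansion at all $\fpbar$-points embeds $R$ into a product of power series rings over $\qpbr$. It therefore suffices to find an adapted tensor-preserving frame over each of these rings. For the point $(z,\gr\rho)$, the map $D(\rho)$ is such a frame at the origin. It extends uniquely to a horizontal frame over the power series ring. The extension is adapted and tensor-preserving, because the slope filtration, $D(\iota)$ and the tensors are horizontal. This proves the claim, so $\ucris$ is a $\mc{U}$-torsor.

As $\mc{U}$ is an iterated extension of vector groups, there is a section $\beta\in\ucris(R)$. Consider $\beta(\Fil)\in(\mc{G}/\mc{P}_{\mu^{-1}})(R)$. At each $\fpbar$-point it lies in the $\mc{U}$-orbit of $\Lambda_0$, since $D(\rho)$ respects the Hodge filtrations modulo $p$. By \eqref{Eq:Groups}, this orbit is the open cell $\mc{U}_\mu\cdot\Lambda_0\simeq\mc{U}_\mu$. Hence $\beta(\Fil)=u\cdot\Lambda_{0,R}$ for some $u\in\mc{U}_\mu(R)$, and $u^{-1}\beta$ is a section of $\mc{Q}$. Thus $\mc{Q}$ is a torsor under $\mc{U}\cap\mc{P}_{\mu^{-1}}=\mc{N}$.
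\end{proof}

\subsection{Extending the operators}\label{sub:Extension}
Lemma \ref{Lem:Torsor} provides a map $\igmf\to\mc{N}\backslash\pdr$. Over $\mc{Q}$, the connection \eqref{Eq:Omega} preserves the slope filtration and is trivial on its graded pieces. Hence $\omega$ maps $T_{\mc{Q}}$ into $\mf{u}\otimes\mc{O}_{\mc{Q}}$. This map is the identity on the vertical bundle $\mf{n}\otimes\mc{O}_{\mc{Q}}$. On the quotient it is the isomorphism of \S\ref{sss:Omega}, since $\mf{u}/\mf{n}=\mf{g}/\mf{p}_{\mu^{-1}}$. Therefore
\begin{equation}\label{Eq:TQ}
\omega\colon T_{\mc{Q}}\xrightarrow{\sim}\mf{u}\otimes\mc{O}_{\mc{Q}}.
\end{equation}
In particular, the $\partial_w$ for $w\in\mf{u}_\mu$ restrict to commuting vector fields on $\mc{Q}$. Taking $\mc{N}$-invariants gives an action of $(\Sym\mf{u}_\mu)^{\mc{N}}$ on $\mc{O}_{\igmf}$, for which the pullback $\mc{O}(\pdr)^{\mc{N}}\to\mc{O}(\igmf)$ is equivariant. This is the extension of the Maass--Shimura operators to $\igmf$.

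For $w\in\mf{u}_\mu^{\mc{N}}$, we write $\theta_w$ for the resulting vector field. An element $m\in\mc{M}(\zp)$ acts on $\mc{Q}$ by $(\iota,\beta)\mapsto(m\iota,m\beta)$, so the equivariance of $\omega$ gives
\begin{equation}\label{Eq:Equivariance}
m\circ\theta_w\circ m^{-1}=\theta_{\Ad(m)w}.
\end{equation}
Here $m$ acts on functions by pullback along $m^{-1}$.

\section{\texorpdfstring{$p$}{p}-adic differential operators}\label{Sec:Operators}
In \S\ref{sub:Center} we produce the endomorphisms required by Proposition \ref{Prop:Dwork}, and in \S\ref{sub:Action} we prove Theorem \ref{Thm:Intro}. The comparison in \S\ref{sub:Comparison} is not needed for the proof.

\subsection{The action of the center on the crystal}\label{sub:Center}

\subsubsection{}
The center $\mf{z}$ is the module of $\mc{U}$-invariants in $\mf{u}$, as one sees after inverting $p$. It is an $\mc{M}$-stable direct summand of $\mf{u}$. Let $\mf{z}_{\oee}=\mf{z}_0\oplus\mf{z}_1$ be its weight decomposition for $\mu$, and let $\pr$ be the projection to $\mf{z}_1$. For $e\in\mf{z}_E\subset\End(\Lambda_E)$, put $\varphi(e)=\varphi_\Lambda\circ e\circ\varphi_\Lambda^{-1}$. Then $\varphi=\sigma$ on $\mf{z}_0$ and $\varphi=\sigma/p$ on $\mf{z}_1$.

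\begin{Lem}\label{Lem:Basis}
We have $\mf{z}_1=\mf{u}_\mu^{\mc{N}}$. There are bases $\Sigma_0$ of $\mf{z}_0$ and $\Sigma_1$ of $\mf{z}_1$ such that $\sigma$ permutes $\Sigma=\Sigma_0\sqcup\Sigma_1$ and every $\sigma$-orbit meets $\Sigma_1$.
\end{Lem}
\begin{proof}
The first claim follows from \eqref{Eq:Groups}, because $\mc{U}_\mu$ acts trivially on $\mf{u}_\mu$. For the second, decompose $\mf{z}_{\oee}$ into joint weight spaces for the cocharacters $\sigma^i(\mu)$. These summands are permuted by $\operatorname{Gal}(E/\qp)$. Pick one summand in each orbit, and use Galois descent to choose a basis of it that is fixed pointwise by its stabilizer. Let $\Sigma$ consist of the conjugates of these vectors. By \S\ref{sss:Roots}, each of them has weight one for some $\sigma^i(\mu)$, so it has a conjugate in $\mf{z}_1$.
\end{proof}

\subsubsection{}
Let $e\in\Sigma_1$. In the notation of \S\ref{sss:Log}, we have $\pr\varphi^i(e)=0$ for $0<i<r(e)$ and $\varphi^{r(e)}(e)=e'/p$. Iterating this shows that
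\begin{equation}\label{Eq:LogFrobenius}
\ell(t)=\sum_{e\in\Sigma_1}\sum_{i\geq0}t_e^{p^i}\pr\varphi^i(e).
\end{equation}

\subsubsection{}
Fix a chart $\Spf R$. For $e\in\mf{z}_{\oee}$, define $\tilde e=\beta^{-1}\circ e\circ\beta\in\End_R(D)$, where $\beta\in\mc{Q}(R)$. Since $\mc{N}$ centralizes $e$, the same formula holds for the universal frame over $\mc{Q}$. We extend $e\mapsto\tilde e$ and $w\mapsto\theta_w$ linearly over $E$.

\begin{Lem}\label{Lem:Center}
The endomorphisms $\tilde e$, for $e\in\mf{z}_E$, are horizontal and commute with each other. Moreover:
\begin{enumerate}
\item if $e\in\mf{z}_1$, then $\tilde e(D)\subset D$ and $\tilde e^{\,2}=0$;
\item $\varphi\circ\tilde e=\widetilde{\varphi(e)}\circ\varphi$;
\item $\nabla_{\theta_{\pr e}}+\tilde e$ preserves $\Fil_E$.
\end{enumerate}
\end{Lem}
\begin{proof}
They commute because $\mf{z}$ is abelian. They are horizontal by \eqref{Eq:Omega} and \eqref{Eq:TQ}, because $\mf{z}$ commutes with $\mf{u}$. An element of $\mf{z}_1$ maps $\Lambda_0$ to $\Lambda_1$ and kills $\Lambda_1$, which gives (1).

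For (2), take $\beta\in\mc{Q}(R)$ and write $\beta\circ\varphi\circ\beta^{-1}=u\circ(\varphi_\Lambda\otimes\phi)$ with $u\in\GL(\Lambda)(R_E)$. The element $u$ fixes the tensors, preserves the slope filtration and is the identity on its graded pieces. So $u$ lies in $\mc{U}(R_E)$ and commutes with $\varphi(e)$, which gives (2).

Part (3) is clear for $e\in\mf{z}_0$, since such an $e$ preserves $\Lambda_0$. For $e\in\mf{z}_1$ we can check it after pullback to $\mc{Q}$. There \eqref{Eq:Omega} identifies $\nabla_{\partial_e}+\tilde e$ with the operator $1\otimes\partial_e$ on $\Lambda\otimes\mc{O}_{\mc{Q}}$, which preserves $\Lambda_0\otimes\mc{O}_{\mc{Q}}$.
\end{proof}

\subsection{Construction of the formal group and its action}\label{sub:Action}

\subsubsection{}\label{sss:Integral}
Since the $\theta_w$ commute, \eqref{Eq:LogFrobenius} gives
\[
a(t):=\exp(\theta_{\ell(t)})=\prod_{e\in\Sigma_1}\exp\Big(\sum_{i\geq0}t_e^{p^i}\theta_{\pr\varphi^i(e)}\Big).
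\]
By Lemma \ref{Lem:Center}, we can apply Proposition \ref{Prop:Dwork} to each factor, with $e_i=\widetilde{\varphi^i(e)}$. Thus $a(t)$ is integral on every chart; that is, its coefficients are operators that preserve $R$. The next lemma lets us deduce the properties of $\mc{H}$ from this.

\begin{Lem}\label{Lem:Detect}
Let $s=(s_e)_{e\in\Sigma_1}$ be a tuple of power series over $E$, in finitely many variables and without constant term. If $a(s)$ is integral on a chart $\Spf R$, then $s$ has coefficients in $\oee$. If moreover $a(s)\equiv1\pmod p$, then $s\equiv0\pmod p$.
\end{Lem}
\begin{proof}
By \eqref{Eq:TQ}, the map $\mf{z}_1\to T$, $w\mapsto\theta_w$, is injective modulo $p$. Let $s_n$ be the homogeneous part of $s$ of degree $n$, and let $s_{<n}$ be the sum of the parts of lower degree. Since $a(t)=1+\theta_t+\cdots$, we have
\[
a(s)=a(s_{<n})+\theta_{s_n}+(\text{terms of degree}>n).
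\]
If $s_{<n}$ has coefficients in $\oee$, then $a(s_{<n})$ is integral. So $\theta_{s_n}$ is integral, and $s_n$ has coefficients in $\oee$. This proves the first claim by induction. The second follows in the same way, since $s_{<n}\equiv0$ implies $a(s_{<n})\equiv1$ modulo $p$.
\end{proof}

\begin{Thm}\label{Thm:Action}\hfill
\begin{enumerate}
\item The series $s+_{\mc{H}}t=\ell^{-1}(\ell(s)+\ell(t))$ defines a formal group $\mc{H}$ over $\oee$ with Lie algebra $\mf{u}_\mu^{\mc{N}}$. The operator $a(t)$ defines an action of $\mc{H}$ on $\igmf$, with derivative $w\mapsto\theta_w$.
\item The series $[m](t)=\ell^{-1}(\Ad(m)\ell(t))$, for $m\in\mc{M}(\zp)$, define a continuous action of $\mc{M}(\zp)$ on $\mc{H}$ that induces the adjoint action on $\Lie\mc{H}$. For points $h$ of $\mc{H}$ and $z$ of $\igmf$ we have $m\cdot(h\cdot z)=[m](h)\cdot(m\cdot z)$.
\item The formal group $\mc{H}$ is $p$-divisible, of height $\rk\mf{z}$.
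\end{enumerate}
\end{Thm}
\begin{proof}
Charts exist, because the $\mu$-ordinary locus is nonempty.

For (1), we have $a(s+_{\mc{H}}t)=a(s)a(t)$, which is integral. By Lemma \ref{Lem:Detect}, the commutative formal group law $s+_{\mc{H}}t$ has coefficients in $\oee$. The ring homomorphisms $a(t)\colon R\to R[[t]]$ are given on all charts by one formula in the global vector fields $\theta_w$. They therefore glue to a map $\mc{H}\times\igmf\to\igmf$. It is an action by the identity just used, and its derivative is $\theta$ because $a(t)=1+\theta_t+\cdots$.

For (2), equation \eqref{Eq:Equivariance} gives $a([m](t))=m\circ a(t)\circ m^{-1}$. The right side is integral, so $[m]$ has coefficients in $\oee$ by Lemma \ref{Lem:Detect}. The same equality is the asserted semilinearity. It is clear from the formula that $m\mapsto[m]$ is a continuous action by group automorphisms, with derivative $\Ad$.

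For (3), put $s=\ell^{-1}(pt)$. Since $p^n/n!\in p\zp$ for $n\geq1$, the operator $a(s)=\exp(p\theta_t)$ is integral and congruent to $1$ modulo $p$. So $s\equiv0\pmod p$ by Lemma \ref{Lem:Detect}. By \eqref{Eq:Log} we have $p\ell(t)=pt+\ell(\pi(t))$. Hence multiplication by $p$ on $\mc{H}$ is
\[
t\mapsto s+_{\mc{H}}\pi(t)\equiv\pi(t)\pmod p.
\]
It is therefore an isogeny of degree $p^{\sum_e r(e)}$. Every $\sigma$-orbit in $\Sigma$ meets $\Sigma_1$, so $\sum_{e\in\Sigma_1}r(e)=\#\Sigma=\rk\mf{z}$.
\end{proof}

This completes the proof of Theorem \ref{Thm:Intro}.

\subsection{Comparison to Graham--van Hoften--Howe}\label{sub:Comparison}

\subsubsection{}
The form $\omega$ is the vertical projection for the Gauss--Manin connection on $\gdr$, restricted to $\pdr$. It is thus the trivialization of $T_{\pdr}$ used in \cite{GHH}. The $\mc{N}$-torsor over $\igmf$ considered there is generated, fpqc locally, by frames $D(\rho)$. Here $\rho$ is a tensor-preserving isomorphism from $Y$ to the canonical lift of $\mathbb{X}$ that induces $\iota$ modulo $p$. Such frames are adapted and respect the Hodge filtrations, so this torsor is our $\mc{Q}$. Hence the map $\igmf\to\mc{N}\backslash\pdr$ and the operators $\theta_w$ agree with those of \cite{GHH}.

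The group in \cite{GHH} is defined as the $p$-divisible group with filtered Dieudonn\'e module $(\mf{z}_{\oee},\varphi,\mf{z}_0)$. The next two propositions identify the groups and the actions.

\begin{Prop}
The filtered Dieudonn\'e module of $\mc{H}$ is $(\mf{z}_{\oee},\varphi,\mf{z}_0)$.
\end{Prop}
\begin{proof}
We use the description of the dual module $D^*=D(\mc{H})^*$ in \cite[\S\S5.1--5.5]{Katz}. It consists of the series $f\in E[[t]]$ without constant term for which $\mathrm{d}f$ and $f(s+_{\mc{H}}t)-f(s)-f(t)$ are integral, modulo integral series. The Frobenius is $Ff=f^\sigma(t^p)$, and the Hodge filtration is spanned by the coordinates $\ell_e$ of $\ell$.

Write $\sum_{e\in\Sigma_1}\sum_it_e^{p^i}\varphi^i(e)=\sum_{e\in\Sigma}L_e\cdot e$. Then $L_e=\ell_e$ for $e\in\Sigma_1$, and
\[
L_{\sigma(e)}\equiv p^{-\epsilon}FL_e\qquad(e\in\Sigma_\epsilon,\ \epsilon\in\{0,1\})
\]
modulo integral series. The group law is defined over $\zp$, so $(s+_{\mc{H}}t)^p\equiv s^p+_{\mc{H}}t^p\pmod p$. Since $\mathrm{d}\ell$ is integral, Taylor's formula then shows that the series $p^{-1}F\ell_e$ define elements of $D^*$. Consequently all the $L_e$ do. Their span $D'$ is stable under $F$ and contains the $p^{-1}F\ell_e$. By the dual of \eqref{Eq:Divisible}, we get $D^*=D'+FD^*$. As $\mc{H}$ is connected, $F$ is topologically nilpotent, so $D^*=D'$. The rank of $D^*$ is $\#\Sigma$ by Theorem \ref{Thm:Action}(3), so the $L_e$ form a basis. The dual basis identifies $D(\mc{H})$ with $(\mf{z}_{\oee},\varphi,\mf{z}_0)$.
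\end{proof}

\begin{Prop}
Let $\mc{H}'$ be a commutative formal Lie group over $\oee$ with $\Lie\mc{H}'=\mf{u}_\mu^{\mc{N}}$, acting on $\igmf$ with derivative $\theta$. Then there is a unique isomorphism $\mc{H}'\to\mc{H}$ that is the identity on Lie algebras, and it matches the two actions.
\end{Prop}
\begin{proof}
Choose coordinates on $\mc{H}'$ in which its logarithm is $\ell'(t)=t+\cdots$. On a chart, the action is a series of operators $a'(t)$. The series $b(t)=a'(\ell'^{-1}(t))$ satisfies $b(s+t)=b(s)b(t)$ and has linear term $\theta_t$, so $b(t)=\exp(\theta_t)$. Thus $a'(t)=a(\ell^{-1}(\ell'(t)))$. By Lemma \ref{Lem:Detect}, the series $\ell^{-1}\circ\ell'$ has coefficients in $\oee$, and it is the required isomorphism. Uniqueness holds already over $E$.
\end{proof}

\end{document}
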